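\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm,cite,hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\let\div\undefined
\let\P\undefined
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\P}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}

\title{A short proof of quantitative homogenization for the random G equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cooperman's rate of homogenization for the G equation in a random environment with finite range of dependence and small divergence. The main observation is that the waiting time in such an environment is bounded by a deterministic constant, so that no percolation is needed. The proof also improves the logarithmic factor in the rate and the tail bound on the time at which the rate takes effect.
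\end{abstract}

\maketitle

\section{Introduction}

Let $d \geq 2$, let $V \colon \R^d \to \R^d$ be a random vector field, and let $u_0 \colon \R^d \to \R$ be Lipschitz. We study the limit $\varepsilon \to 0^+$ in the G equation
\begin{equation}\label{eq:G}
\begin{cases}
D_t u^\varepsilon - |D_x u^\varepsilon| + V(\varepsilon^{-1}x) \cdot D_x u^\varepsilon = 0 & \text{in } \R_{>0} \times \R^d,\\
u^\varepsilon(0,\cdot) = u_0 & \text{in } \R^d.
\end{cases}
\end{equation}
This is a level set model for a flame burning in a wind $V$. Where $|V| \geq 1$ the Hamiltonian fails to be coercive, and it is not clear that the flame can get from one point to a nearby one at all. A bound on the time this takes, the \emph{waiting time}, is the first step towards homogenization.

For stationary ergodic, divergence-free $V$ of mean zero, Cardaliaguet--Souganidis~\cite{CS} showed that $u^\varepsilon$ converges to the solution of a deterministic problem
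\begin{equation}\label{eq:Gbar}
\begin{cases}
D_t \overline{u} = \overline{H}(D_x \overline{u}) & \text{in } \R_{>0} \times \R^d,\\
\overline{u}(0,\cdot) = u_0 & \text{in } \R^d.
\end{cases}
\end{equation}
Cooperman~\cite{Coop} obtained a rate when $V$ has finite range of dependence and its divergence is merely small. We reprove his theorem in the following slightly stronger form. Throughout,
\[ L := 2 + \|V\|_{L^\infty} + \Lip(V). \]

\begin{thm}\label{thm:main}
There is a constant $C = C(d) > 0$ with the following property. Let $V$ be a bounded Lipschitz random vector field with mean zero, unit range of dependence, and $\Z^d$-translation invariant law. Suppose that
\[ |\div V| \leq C^{-1}L^{-1} \]
almost surely. Then there are a deterministic, convex, coercive, positively one-homogeneous function $\overline{H}$ and a random variable $T_0 \geq 4$, with
\[ \E\left[\exp(\log^2 T_0)\right] \leq C, \]
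such that, almost surely,
\begin{equation}\label{eq:main}
|u^\varepsilon(t,x) - \overline{u}(t,x)| \leq C L^4 \Lip(u_0)\, (T\varepsilon)^{1/2} \log(\varepsilon^{-1}T)
\end{equation}
for all Lipschitz $u_0$, all $\varepsilon > 0$, all $T \geq \varepsilon T_0$, and all $t, |x| \leq T$.
\end{thm}

Since $L$ is comparable to $\|V\|_{C^{0,1}}+1$, this contains~\cite[Theorem~1]{Coop}. There the divergence is at most $C^{-1}L^{-C}$, the error has $L^C$ and $\log^2$ in place of $L^4$ and $\log$, and the moment bound is $\E[\exp(C^{-1}L^{-C}\log^{3/2}T_0)] \leq C$. (In~\cite{Coop} the zero mean is a standing assumption, and the factor $\Lip(u_0)$, which scaling requires, appears in the proof.)

\subsection{Why is the proof short?}
The proof in~\cite{Coop} uses geometric measure theory to bound the waiting time locally with high probability, and percolation to make the bound global. It then proves concentration for a truncated first-passage time, and controls the mean by cutting paths with the Hobby--Rice theorem. We make three changes.

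First, \emph{the waiting time has a deterministic bound}. The fluxes of $V$ through the two faces of a slab of width one are independent, yet the divergence theorem makes them nearly equal. Each is therefore nearly constant (Lemma~\ref{lem:flux}). So there are no bad regions to avoid, and both the percolation and the truncation disappear.

Second, we measure the burnt region with a smooth weight instead of cutting it off with a cube. There are then no boundary terms, and the waiting time bound follows from one linear differential inequality (Proposition~\ref{prop:wait}).

Third, we work with the support function of the reachable set instead of the first-passage time. Once it concentrates, its mean is automatically almost additive in time. Carath\'eodory's theorem then takes us from the convex hull of the reachable set back to the set itself.

The only results we use without proof are the control formula for viscosity solutions, the Poincar\'e inequality in a cube, Azuma's inequality, and elementary facts about convex sets.

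\subsection{Prior work}
Periodic homogenization of~\eqref{eq:G} is due to Xin--Yu~\cite{XY} and Cardaliaguet--Nolen--Souganidis~\cite{CNS}. The latter handle small divergence with an isoperimetric inequality on the torus, for which our weighted inequality is a substitute. The stationary ergodic case was treated by Nolen--Novikov~\cite{NN} in the plane and by Cardaliaguet--Souganidis~\cite{CS} in general. Cooperman proved a rate for divergence-free fields in~\cite{Coop0}, before the extension in~\cite{Coop}.

Burago--Ivanov--Novikov~\cite{BIN1,BIN2} bounded the waiting time for incompressible fields with uniformly small mean drift, and Feldman~\cite{Feldman} extended their method to space-time ergodic media. From these papers we take the plan of growing the volume of forward and backward reachable sets until they meet, and the comparison of fluxes through parallel faces. The idea of combining the divergence theorem with independence to get an almost sure bound comes from the volume growth estimate in~\cite[Section~2.2]{Coop}, where it is applied to integrals of $\div V$. What we add is that it controls $V$ itself. The Poincar\'e inequality in Lemma~\ref{lem:weight} is a simple case of the tensorization results of Bobkov--Houdr\'e~\cite{BH}.

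The martingale in Section~\ref{sec:fluc} is a version of the one used by Armstrong--Cardaliaguet--Souganidis~\cite{ACS} and in~\cite{Coop0,Coop}, and the method goes back to Kesten~\cite{Kesten}. Deducing approximate additivity of a planar quantity from its concentration follows Armstrong--Cardaliaguet~\cite{AC}. The passage from a convex hull to the set itself is in the spirit of Alexander~\cite{Alexander}, and is closest to Tessera~\cite{Tessera}, who also combines Carath\'eodory's theorem with an induction on scales. The identity~\eqref{eq:schneider} is due to Schneider~\cite{Schneider}.

\subsection{Assumptions, notation, and conventions}\label{sec:conv}
Constants $C$ depend only on $d$, and their values may change between occurrences. We write $B_r$ for the closed ball of radius $r$ about the origin, $\conv$ for the convex hull, and $\dist_H$ for the Hausdorff distance.

Let $\cG(A)$ be the $\sigma$-algebra generated by $\{V(x) : x \in A\}$. Unit range of dependence means that $\cG(A)$ and $\cG(A')$ are independent when $\dist(A,A') \geq 1$. Together with translation invariance this gives ergodicity, so $L$ is almost surely constant and we treat it as a number. By mean zero we mean only that $\int_{[0,1]^d} \E[V(x)] \dd x = 0$.

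A \emph{controlled path} is a Lipschitz curve $\gamma$ with $|\dot\gamma + V(\gamma)| \leq 1$ almost everywhere. Its speed is at most $L$. For $t \geq 0$ and nonempty compact $A \subseteq \R^d$, the \emph{reachable sets} are the compact sets
\[
\cR_t(A) := \{\gamma(t) : \gamma \text{ is a controlled path and } \gamma(0) \in A\}, \qquad \cR_t^-(A) := \bigcup_{0 \leq s \leq t} \cR_s(A).
\]
We write $x$ for $\{x\}$. Concatenating and splitting paths gives
\begin{equation}\label{eq:semigroup}
\cR^-_{s+t}(A) = \bigcup_{y \in \cR_s^-(A)} \cR_t^-(y).
\end{equation}
We will meet functions of reachable sets which depend only on the restriction of $V$ to a closed set $A$. These are $\cG(A)$-measurable, since they can be computed from the $\cG(A)$-measurable bounded Lipschitz extension with components $\min\{L, \inf_{y \in A}(V_i(y) + L|x-y|)\}$.

Finally, we recall the control formula (see~\cite{ES,BCD}). If $\overline{H}(p) = \max_{v \in \cS} p \cdot v$ for a compact convex set $\cS$, then the viscosity solutions of~\eqref{eq:G} and~\eqref{eq:Gbar} are
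\begin{equation}\label{eq:control}
u^\varepsilon(t,x) = \max_{\varepsilon \cR_{t/\varepsilon}(x/\varepsilon)} u_0
\qquad\text{and}\qquad
\overline{u}(t,x) = \max_{x + t\cS} u_0 .
\end{equation}
The function $u^\varepsilon$ is Lipschitz on $[0,T] \times \R^d$ for every $T$, and satisfies~\eqref{eq:G} almost everywhere.

\section{Waiting time estimates}\label{sec:wait}
The goal of this section is to join any two points by a controlled path, with a deterministic bound on its duration.

\subsection{The flux}
We begin by showing that, almost surely, $V$ is small when tested against any slowly varying function.

\begin{lem}\label{lem:flux}
Suppose that $|\div V| \leq \delta$ almost surely. Then, almost surely, for all $g \in W^{1,1}(\R^d)$ and $1 \leq i \leq d$,
\begin{equation}\label{eq:flux}
\left|\int_{\R^d} g V_i \dd x\right| \leq \delta \|g\|_{L^1} + CL\|Dg\|_{L^1}.
\end{equation}
\end{lem}

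\begin{proof}
Both sides are continuous on $W^{1,1}$, which has a countable dense set of $C^1_c$ functions. So it suffices to treat one deterministic $g \in C_c^1(\R^d)$. Take $i = 1$ and write $x = (x_1,x')$. For $a \in \R$, set
\[
X_a := \int_{\R^{d-1}} g(a,x')V_1(a,x') \dd x', \qquad Y_a := \int_{\R^{d-1}} g(a,x')V_1(a+1,x') \dd x'.
\]
The divergence theorem for the field $x \mapsto g(a,x')V(x)$ in the slab $\{a < x_1 < a+1\}$ gives
\[
|X_a - Y_a| \leq b(a) := \int_{\R^{d-1}} \bigl(\delta|g(a,x')| + L|Dg(a,x')|\bigr) \dd x'.
\]
The faces of the slab are at distance one, so $X_a$ and $Y_a$ are independent. They have the same mean, by translation invariance. Hence, almost surely,
\[
|X_a - \E[X_a]| = \bigl|\E[X_a - Y_a \mid X_a]\bigr| \leq b(a).
\]
Integrating in $a$, we find that $\left|\int g\,(V_1 - \E[V_1]) \dd x\right| \leq \delta\|g\|_{L^1} + L\|Dg\|_{L^1}$ almost surely. Finally, $\E[V_1]$ is bounded by $L$ and has integral zero over each unit lattice cube. The Poincar\'e inequality in each cube therefore gives $\left|\int g\, \E[V_1] \dd x\right| \leq CL\|Dg\|_{L^1}$.
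\end{proof}

\subsection{A weighted inequality}
Given $\ell \geq 1$, let $F(s) := (1+e^{-s/\ell})^{-1}$ be the logistic distribution function, so that
\begin{equation}\label{eq:logistic}
\ell F' = F(1-F) \qquad\text{and}\qquad F'(s) \geq (4\ell)^{-1}e^{-|s|/\ell}.
\end{equation}
Given also a center $y \in \R^d$, let $\mu$ be the probability measure with density $\phi(x) := \prod_{i=1}^d F'(x_i - y_i)$. Differentiating the identity in~\eqref{eq:logistic} shows that $|D\phi| \leq C\ell^{-1}\phi$ and $|D^2\phi| \leq C\ell^{-2}\phi$.

\begin{lem}\label{lem:weight}
There is $C_1 = C_1(d) \geq 1$ such that the following holds with $\ell := C_1L$ and $\delta := (C_1\ell)^{-1}$. Suppose that $V$ satisfies $|\div V| \leq \delta$ and the conclusion of Lemma~\ref{lem:flux}. If $f \geq 0$ is Lipschitz with compact support and $\mu(\{f > 0\}) \leq \frac12$, then
\[
\int f \dd\mu \leq CL \int \bigl(|Df| - V \cdot Df\bigr) \dd\mu .
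\]
\end{lem}

\begin{proof}
A point $s \in \R$ lies between two independent samples from $F$ with probability $2F(s)(1-F(s)) = 2\ell F'(s)$. So every Lipschitz $\psi \colon \R \to \R$ satisfies
\[
\iint |\psi(a) - \psi(b)| \, F'(a) F'(b) \dd a \dd b \leq 2\ell \int |\psi'(s)| \, F'(s) \dd s .
\]
Since $f$ vanishes on a set of measure at least $\frac12$, changing one coordinate at a time gives
\begin{equation}\label{eq:poincare}
\int f \dd\mu \leq \iint |f(x) - f(z)| \dd\mu(x) \dd\mu(z) \leq 2d\ell \int |Df| \dd\mu .
\end{equation}
Next, integrate by parts, apply~\eqref{eq:flux} with $g = fD_i\phi$, and use~\eqref{eq:poincare}:
\begin{align*}
\left|\int V \cdot Df \dd\mu\right|
&= \left|\int f \phi \div V \dd x + \sum_{i=1}^d \int (fD_i\phi)\, V_i \dd x\right| \\
&\leq C\left(\delta + \frac{L}{\ell^2}\right)\int f \dd\mu + \frac{CL}{\ell}\int |Df| \dd\mu
\leq C\left(\delta\ell + \frac{L}{\ell}\right)\int |Df| \dd\mu .
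\end{align*}
Here $C$ does not depend on $C_1$, and $\delta\ell + L/\ell = 2/C_1$. Choose $C_1$ so that the right side is at most $\frac12\int|Df| \dd\mu$. The lemma then follows from~\eqref{eq:poincare}.
\end{proof}

From now on, $\ell$ and $\delta$ have these values and we assume that $|\div V| \leq \delta$ almost surely. This is the smallness hypothesis of Theorem~\ref{thm:main}.

\subsection{A deterministic bound}
We now apply the weighted inequality to a solution of the G equation.

\begin{prop}\label{prop:wait}
Almost surely, for all $x,y \in \R^d$ there is a time $t$ with
\[
y \in \cR_t(x) \qquad\text{and}\qquad 1 \leq t \leq C(L\log L + |x-y|).
\]
\end{prop}

\begin{proof}
Work in the event of Lemma~\ref{lem:flux}, and center $\mu$ at $y$. We claim that for each $z \in \R^d$ there is a time $t$ such that
\begin{equation}\label{eq:half}
\mu(\{w : z \in \cR_t(w)\}) > \tfrac12 \qquad\text{and}\qquad 1 \leq t \leq C(L\log L + |z-y|).
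\end{equation}

Let $\xi$ solve $\dot\xi = -V(\xi)$ with $\xi(1) = z$. If $|v| \leq 1/L$, then $\gamma(s) := \xi(s) + (1-s)v$ is a controlled path on $[0,1]$, because $|\dot\gamma + V(\gamma)| \leq (1 + \Lip(V))|v| \leq 1$. So every point of $\xi(0) + B_{1/L}$ can reach $z$ in time one. Let $u$ solve~\eqref{eq:G} with $\varepsilon = 1$ and initial data $(1 - L|\cdot - \,\xi(0)|)_+$. By~\eqref{eq:control}, the function $u(t,\cdot)$ takes values in $[0,1]$, has compact support, and is positive at $w$ only if $z \in \cR_{t+1}(w)$.

The function $I(t) := \int u(t,\cdot) \dd\mu$ is locally Lipschitz and at most $1$. Since $|\xi(0) - z| \leq L$, the lower bound in~\eqref{eq:logistic} gives
\[
I(0) \geq C^{-1}L^{-2d}\exp(-C|z-y|/L).
\]
Suppose that $\mu(\{u(t,\cdot) > 0\}) \leq \frac12$ for all $t \in [0,t_*]$. By the equation and Lemma~\ref{lem:weight}, for almost every such $t$,
\[
I'(t) = \int \bigl(|D_xu| - V \cdot D_xu\bigr) \dd\mu \geq \frac{I(t)}{CL}.
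\]
Hence $t_* \leq CL\log(1/I(0)) \leq C(L\log L + |z-y|)$, and~\eqref{eq:half} follows.

Reversing a controlled path for $V$ gives a controlled path for $-V$, and $-V$ also satisfies the hypotheses of Lemma~\ref{lem:weight}. So~\eqref{eq:half}, for $-V$ and $z = x$, gives a time $t_1$ with $\mu(\cR_{t_1}(x)) > \frac12$. For $V$ and $z = y$, it gives a time $t_2$ with $\mu(\{w : y \in \cR_{t_2}(w)\}) > \frac12$. These two sets intersect, so $y \in \cR_{t_1+t_2}(x)$.
\end{proof}

Taking $x = y$, we see that every point lies on a controlled loop of duration between $1$ and $CL^2$. A path which arrives early can repeat this loop, so
\begin{equation}\label{eq:loops}
\cR_t(x) \subseteq \cR_t^-(x) \subseteq \cR_t(x) + B_{CL^3}.
\end{equation}

\section{Random fluctuations in the support function}\label{sec:fluc}
For nonempty compact $A \subseteq \R^d$, $t \geq 0$, and $p \in \R^d$, define
\[
h_t(A,p) := \max_{y \in \cR_t^-(A)} p \cdot y \qquad\text{and}\qquad m_t(p) := \E[h_t(0,p)].
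\]
Almost surely, for all nonempty compact $A, A'$, all $t,t' \geq 0$, and all unit vectors $p$,
\begin{equation}\label{eq:lip}
|h_t(A,p) - h_{t'}(A',p)| \leq CL\bigl(L^2 + |t-t'| + \dist_H(A,A')\bigr).
\end{equation}
Indeed, Proposition~\ref{prop:wait} shows that $A' \subseteq \cR_r^-(A)$ with $r = C(L^2 + \dist_H(A,A'))$. Since controlled paths have speed at most $L$, we get $h_{t'}(A',p) \leq h_{t'+r}(A,p) \leq h_t(A,p) + L(r + |t-t'|)$, and the reverse bound is symmetric.

We prove concentration by revealing the reachable set one unit of time at a time.

\begin{prop}\label{prop:fluc}
For every integer $t \geq 1$, unit vector $p$, and $\lambda > 0$,
\[
\P\left[|h_t(0,p) - m_t(p)| > CL^3\lambda\sqrt{t}\right] \leq 2e^{-\lambda^2}.
\]
\end{prop}

\begin{proof}
We drop $p$ from the notation. For $0 \leq n \leq t$, let $K_n$ be the union of the closed unit lattice cubes which meet $\cR_n^-(0)$. Its interior contains $\cR_n^-(0)$. Let $\cF_n$ be the finite $\sigma$-algebra generated by $K_0,\dots,K_n$, and note that $\cF_0$ is trivial.

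\textit{Step 1. Independence.} The event $\{K_0 = A_0, \dots, K_n = A_n\}$ belongs to $\cG(A_n)$. To see this, suppose that it occurs for $V$, and that $V' = V$ on $A_n$. No controlled path for $V$ starting at $0$ meets $\partial A_n$ by time $n$. A controlled path for $V'$ starting at $0$ is controlled for $V$ until it first meets $\partial A_n$, so it does not meet $\partial A_n$ by time $n$ either. The two fields thus have the same controlled paths from $0$ up to time $n$, and the event occurs for $V'$.

On the other hand, for compact $A$ the set $\cR_s^-(A)$ depends only on $V$ in the closure of $\R^d \setminus A$. Indeed, it contains $A$, and a path from $A$ to a point outside $A$ can be replaced by the part after its last visit to $A$. So $h_s(A_n + B_1)$ is independent of $\cG(A_n)$. Conditioning on each atom of $\cF_n$, we obtain
\begin{equation}\label{eq:markov}
\E[h_{t-n}(K_n + B_1) \mid \cF_n] = \Psi_n(K_n), \qquad\text{where } \Psi_n(A) := \E[h_{t-n}(A + B_1)]
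\end{equation}
for deterministic $A$.

\textit{Step 2. Bounded increments.} Let $X := h_t(0)$ and $M_n := \E[X \mid \cF_n]$. By~\eqref{eq:semigroup} we have $X = h_{t-n}(\cR_n^-(0))$, so~\eqref{eq:lip} gives $|X - h_{t-n}(K_n + B_1)| \leq CL^3$. By~\eqref{eq:markov},
\[
|M_n - \Psi_n(K_n)| \leq CL^3 .
\]
Taking expectations in~\eqref{eq:lip} shows that $|\Psi_{n+1}(A') - \Psi_n(A)| \leq CL^3$ whenever $\dist_H(A,A') \leq L + \sqrt{d}$. This applies to $A = K_n$ and $A' = K_{n+1}$, so $|M_{n+1} - M_n| \leq CL^3$. Also $|X - M_t| \leq CL^3$, because $\Psi_t(K_t) = h_0(K_t + B_1)$. Thus $\E[X] = M_0, M_1, \dots, M_t, X$ is a martingale with $t+1$ increments, each bounded by $CL^3$, and Azuma's inequality finishes the proof.
\end{proof}

We need this estimate uniformly in the starting point and the direction. Define
\[
\Delta_t(\rho) := \max_{|x| \leq \rho} \, \max_{|p| = 1} \, |h_t(x,p) - p \cdot x - m_t(p)|.
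\]

\begin{cor}\label{cor:fluc}
For every integer $t \geq 1$, $\rho \geq 2t$, and $\lambda \geq \sqrt{\log\rho}$,
\[
\P\left[\Delta_t(\rho) > CL^3\lambda\sqrt{t}\right] \leq \rho^{-1}e^{-\lambda^2}.
\]
In particular, $\E[\Delta_t(\rho)] \leq CL^3\sqrt{t\log\rho}$.
\end{cor}

\begin{proof}
Both $h_t(x,p) - p \cdot x$ and $m_t(p)$ are $Lt$-Lipschitz in $p$. By this and~\eqref{eq:lip}, at the cost of an error $CL^3$ we may restrict $p$ to a $t^{-1}$-net of the unit sphere and $x$ to $\Z^d \cap B_{\rho+\sqrt{d}}$. This leaves at most $C\rho^{2d}$ pairs, and for each of them $h_t(x,p) - p \cdot x$ has the law of $h_t(0,p)$. Apply Proposition~\ref{prop:fluc} with $C_2\lambda$ in place of $\lambda$. As $e^{\lambda^2} \geq \rho \geq 2$, the union bound gives a probability of at most $C\rho^{2d}\exp(-C_2^2\lambda^2) \leq \rho^{-1}e^{-\lambda^2}$ when $C_2 = C_2(d)$ is large. The bound on the mean follows by integrating in $\lambda$.
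\end{proof}

\section{Nonrandom scaling bias}
We next identify the effective Hamiltonian and compare it with $m_t/t$. It is enough to do so for \emph{dyadic} times $t \in \{1,2,4,\dots\}$.

\begin{prop}\label{prop:bias}
There is a compact convex set $\cS$, with $B_{1/C} \subseteq \cS \subseteq B_L$, such that $\overline{H}(p) := \max_{v \in \cS} p \cdot v$ satisfies
\[
|m_t(p) - t\overline{H}(p)| \leq CL^3\sqrt{t\log(Lt)}
\]
for all dyadic $t$ and unit vectors $p$.
\end{prop}

\begin{proof}
By~\eqref{eq:semigroup}, $h_{2t}(0,p)$ is the maximum of $h_t(y,p)$ over $y \in \cR_t^-(0) \subseteq B_{Lt}$. For such $y$, the quantity $h_t(y,p)$ is within $\Delta_t(Lt)$ of $p \cdot y + m_t(p)$. Therefore
\[
|h_{2t}(0,p) - h_t(0,p) - m_t(p)| \leq \Delta_t(Lt).
\]
Take expectations, use Corollary~\ref{cor:fluc}, and divide by $2t$ to get
\[
\left|\frac{m_{2t}(p)}{2t} - \frac{m_t(p)}{t}\right| \leq CL^3\sqrt{\frac{\log(Lt)}{t}} .
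\]
Summing over $t, 2t, 4t, \dots$ shows that $\overline{H}(p) := \lim_{k \to \infty} 2^{-k}m_{2^k}(p)$ exists and obeys the stated bound. Like each $m_t$, the function $\overline{H}$ is convex and positively one-homogeneous, so it is the support function of a compact convex set $\cS$. For large $t$, Proposition~\ref{prop:wait} and the bound on the speed give $B_{t/C} \subseteq \cR_t^-(0) \subseteq B_{Lt}$. Hence $B_{1/C} \subseteq \cS \subseteq B_L$.
\end{proof}

\section{Homogenization}
So far we control only the convex hull of the reachable set. In this section we recover the set itself, and deduce Theorem~\ref{thm:main}.

\subsection{The reachable set}
The following lemma says that a set becomes convex when a large enough multiple of its convex hull is added to it.

\begin{lem}\label{lem:convex}
Let $A, K \subseteq \R^d$ be nonempty and compact, and let $\kappa \geq d$. Then
\[
\dist_H\bigl(A + \kappa K, (1+\kappa)K\bigr) \leq (1+2\kappa)\dist_H(\conv A, K).
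\]
\end{lem}

\begin{proof}
It suffices to prove that
\begin{equation}\label{eq:schneider}
A + \kappa\conv A = (1+\kappa)\conv A,
\end{equation}
since replacing $\conv A$ by $K$ moves the two sides by at most $\kappa$ and $1+\kappa$ times $\dist_H(\conv A,K)$, respectively. The inclusion $\subseteq$ is clear. By Carath\'eodory's theorem, a point of the right side can be written as $\sum_{i=0}^d c_ia_i$ with $a_i \in A$, $c_i \geq 0$, and $\sum_{i=0}^d c_i = 1+\kappa \geq d+1$. Some $c_j$ is at least $1$, and subtracting $a_j$ leaves a point of $\kappa\conv A$.
\end{proof}

\begin{prop}\label{prop:shape}
Let $T \geq 1$ and $\lambda \geq \sqrt{\log(2LT)}$. With probability at least $1 - e^{-\lambda^2}$,
\begin{equation}\label{eq:shape}
\sup_{(t,x) \in [0,T] \times B_T} \dist_H(\cR_t(x), x + t\cS) \leq CL^3\lambda\sqrt{T}.
\end{equation}
\end{prop}

\begin{proof}
The Hausdorff distance between compact convex sets is the uniform distance between their support functions on the unit sphere. So Corollary~\ref{cor:fluc} with $\rho = 2LT$, a union bound, and Proposition~\ref{prop:bias} show that, with probability at least $1 - e^{-\lambda^2}$,
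\begin{equation}\label{eq:hull}
\dist_H(\conv\cR_s^-(x), x + s\cS) \leq CL^3\lambda\sqrt{s} \qquad\text{for all dyadic } s \leq T \text{ and all } |x| \leq 2LT.
\end{equation}
We work in this event. For $0 \leq t \leq T$, define
\[
e(t) := \sup_{|x| \leq L(2T-t)} \dist_H(\cR_t^-(x), x + t\cS).
\]
If $t < d+1$, then $e(t) \leq Lt \leq CL$. Otherwise, choose a dyadic $s$ with $\frac{t}{2d+2} < s \leq \frac{t}{d+1}$, and let $|x| \leq L(2T-t)$. Every $y \in \cR_s^-(x)$ satisfies $|y| \leq L(2T-(t-s))$, so~\eqref{eq:semigroup} gives
\[
\dist_H\bigl(\cR_t^-(x), \cR_s^-(x) + (t-s)\cS\bigr) \leq e(t-s).
\]
Now apply Lemma~\ref{lem:convex} with $A = \cR_s^-(x) - x$, $K = s\cS$, and $\kappa = (t-s)/s \in [d, 2d+1]$. Together with~\eqref{eq:hull}, it gives
\[
\dist_H\bigl(\cR_s^-(x) + (t-s)\cS, x + t\cS\bigr) \leq CL^3\lambda\sqrt{s}.
\]
We have shown that
\[
e(t) \leq e(t-s) + CL^3\lambda\sqrt{t}, \qquad\text{where } t-s \leq \left(1 - \tfrac{1}{2d+2}\right)t.
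\]
Iterate until the time drops below $d+1$. The errors are dominated by a geometric series, so $e(t) \leq CL^3\lambda\sqrt{T}$ for all $t \leq T$. Finally, $L(2T-t) \geq T$, and~\eqref{eq:loops} lets us replace $\cR_t^-$ by $\cR_t$.
\end{proof}

\subsection{Solutions of the G equation}
It remains to choose $T_0$ and rescale.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\overline{H}$ and $\cS$ be given by Proposition~\ref{prop:bias}. For each integer $k \geq 2$, let $E_k$ be the event that~\eqref{eq:shape} holds with $2^k$ in place of $T$ and $\lambda = Lk$. Since $L \geq 2$, Proposition~\ref{prop:shape} applies and gives $\P[E_k^c] \leq e^{-4k^2}$. Let $k_0$ be the least integer $k_0 \geq 2$ such that $E_k$ holds for all $k \geq k_0$, which is almost surely finite by the Borel--Cantelli lemma. Set $T_0 := 2^{k_0}$. If $k_0 = k+1 \geq 3$, then $E_k$ fails, so
\[
\E\left[\exp(\log^2T_0)\right] \leq \E\left[\exp(k_0^2)\right] \leq e^4 + \sum_{k \geq 2} e^{(k+1)^2 - 4k^2} \leq C.
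\]

Now let $T \geq \varepsilon T_0$ and $t,|x| \leq T$. Choose $k$ with $2^{k-1} < \varepsilon^{-1}T \leq 2^k$. Then $k \geq k_0$, so $E_k$ holds, and the control formula~\eqref{eq:control} yields
\begin{align*}
|u^\varepsilon(t,x) - \overline{u}(t,x)|
&\leq \varepsilon\Lip(u_0)\dist_H\bigl(\cR_{t/\varepsilon}(x/\varepsilon), \varepsilon^{-1}(x + t\cS)\bigr) \\
&\leq CL^4\Lip(u_0)\,\varepsilon k 2^{k/2} \\
&\leq CL^4\Lip(u_0)\,(T\varepsilon)^{1/2}\log(\varepsilon^{-1}T).
\end{align*}
This is~\eqref{eq:main}.
\end{proof}

\end{document}
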